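# Admissible drift estimation on Gaussian space: complete class, recurrence and proper Bayes minimaxity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove infinite-dimensional versions of Brown's complete class and recurrence theorems for the drift of a Gaussian process. Under the Cameron–Martin loss, every admissible estimator is the logarithmic Malliavin gradient of a marginal density, for a prior which may be carried by the complement of the parameter space. A Lipschitz estimator of this form with finite risk is admissible if and only if its Dirichlet form is recurrent, and it is then admissible for the $L^2$ loss as well. We also determine the weighted quadratic losses for which this equivalence holds. Finally, for every Gaussian process of rank at least five, we construct explicit proper priors whose Bayes estimators are admissible, minimax and superefficient for the $L^2$ loss.

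## 1 Introduction

A Gaussian vector $X$ in $\mathbb R^d$ with identity covariance is a minimax estimator of its mean, but for $d\ge3$ it is dominated by the estimator of James and Stein [14]. Stein [24] showed that $X+\operatorname{grad}\log f(X)$ is minimax whenever $\sqrt f$ is superharmonic. Most of these estimators can be dominated in turn, and one wants to know which estimators are admissible, that is, allow no further improvement.

In $\mathbb R^d$ there are three classical answers, the first two due to Brown [8].

- Every admissible estimator equals $X+\operatorname{grad}\log f(X)$, where $f$ is the marginal density of $X$ under a possibly improper prior.
- When $\operatorname{grad}\log f$ is bounded, this estimator is admissible if and only if the diffusion with generator $\Delta+\operatorname{grad}\log f\cdot\operatorname{grad}$ is recurrent. See [15], [20], [22] for surveys and refinements.
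- For $d\ge5$ some proper Bayes estimators are minimax, as shown by Strawderman [25] and, for unequal variances, by Berger [1].

Consider now a signal $(u_t)_{t\in[0,T]}$ observed in additive Gaussian noise. Berger and Wolpert [3] obtained James–Stein estimators of $u$. Privault and Réveillac [19] carried Stein's superharmonic construction to Gaussian space by the Malliavin calculus. In their work the Bayes estimators are admissible but not minimax, the observed path is minimax but not admissible, and no superefficient estimator is shown to be admissible.

Admissibility in infinite dimension has been characterized for linear estimators by Mandelbaum [17]. Mandelbaum and Shepp [18] showed that several finite-dimensional principles break down: admissibility depends on the weights in the loss, and a coordinatewise proper Bayes estimator can be inadmissible. We know of no complete class theorem or recurrence criterion for nonlinear estimators in this setting.

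This paper establishes all three classical results on Gaussian space. Let $H$ be the Cameron–Martin space and $\nabla$ the Malliavin gradient.

1. Every estimator which is admissible for the norm of $H$ equals $\nabla\log F$, where $F$ is the marginal density under a $\sigma$-finite prior (Theorem 2.3). The prior is unique up to a factor, and it may give no mass to $H$.
2. If such an estimator has finite risk and is Lipschitz along $H$, it is admissible if and only if the form $\mathbb E[|\nabla\varphi|^2F]$ is recurrent. It is then admissible for the $L^2$ loss too (Theorem 3.2). The proof rests on an energy comparison which does not depend on the dimension. In $\mathbb R^d$ it yields Brown's theorem as stated above, and allows $\operatorname{grad}\log f$ to be unbounded.
3. When $\sqrt F$ is a suitable Newtonian potential, $\nabla\log F$ is a proper Bayes estimator whose $L^2$ risk is everywhere smaller than that of the observed path (Theorem 4.1). It can be made to shrink towards any countable family of targets, and it satisfies an oracle inequality in $H$ (Proposition 4.2).

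For Brownian motion, the estimator in the third statement gains more than $35\%$ at $u=0$, against $11.38\%$ in [19].

For the $L^2$ loss we obtain a necessary condition and a sufficient condition, but not an equivalence. Proposition 3.7 shows that Brown's equivalence is false for this loss, and for every weighted norm strictly weaker than that of $H$. We make no claim of sufficiency without the Lipschitz condition.

The complete class theorem is proved in Section 2 and the recurrence criterion in Section 3. Section 4 contains the construction of admissible superefficient estimators, which is applied to Brownian motion in Section 5. A classical lemma is proved in the Appendix.

## Notation

The noise is a measurable centered Gaussian process, whose paths are observed as elements of $L^2([0,T],\mu)$ for a finite measure $\mu$. Its Karhunen–Loève expansion is $\sum_k\lambda_kx_kh_k$, where $(h_k)$ is orthonormal, $\lambda_k>0$, $\sum\lambda_k^2<\infty$, and the $x_k$ are independent standard Gaussian variables. The number of terms is the *rank* of the process. We write as if it were infinite; in finite rank, sequences are finite.

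We identify a function $\sum\lambda_ku_kh_k$ with the sequence $(u_k)$. Thus $\Omega=\mathbb R^{\mathbb N}$, $\mathbb P$ is the standard Gaussian product measure, and $H=\ell^2$, with norm $|\cdot|$ and canonical basis $(e_k)$. The standard Gaussian measure on $\mathbb R^k$ is $\gamma_k$, and $\mathcal F_k=\sigma(x_1,\dots,x_k)$. For $u\in\Omega$, let $\mathbb P_u$ be the translate of $\mathbb P$ by $u$. If $u\in H$ it has density
$$\Lambda_u(x)=\exp\big(\langle u,x\rangle-|u|^2/2\big).$$

The unknown drift is a deterministic $u\in H$, and an estimator is a Borel map $\xi:\Omega\to\Omega$. A *weight* is a bounded sequence $q$ of positive numbers. We set
$$|v|_q^2=\sum_kq_kv_k^2,\qquad R_q(u,\xi)=\mathbb E_u|\xi-u|_q^2 .$$
The weight $q=1$ gives the Cameron–Martin loss, and $q_k=\lambda_k^2$ gives the $L^2([0,T],\mu)$ loss. The estimator $\xi$ is *$q$-admissible* if no $\xi'$ satisfies $R_q(\cdot,\xi')\le R_q(\cdot,\xi)$ on $H$ with strict inequality somewhere.

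A *$k$-fiber* is a set $\mathbb R^k\times\{y\}\subset\Omega$. Let $\mathcal S$ be the class of Borel functions which, for each $k$, belong to $W^{1,2}_{\rm loc}(\mathbb R^k)$ on almost every $k$-fiber. For $\varphi\in\mathcal S$ we put $\nabla\varphi=(\partial_k\varphi)_k$. If $\mathbb E|\nabla\varphi|^2<\infty$, then $\varphi$ is in the Malliavin space $\mathbb D^{1,2}$, and the Poincaré and logarithmic Sobolev inequalities hold:
$$\operatorname{Var}\varphi\le\mathbb E|\nabla\varphi|^2,\qquad \operatorname{Ent}(\varphi^2)\le2\,\mathbb E|\nabla\varphi|^2 .\tag{1.1}$$
Here $\operatorname{Ent}f=\mathbb E[f\log f]-\mathbb Ef\log\mathbb Ef$. If $|\nabla\varphi|$ is bounded, then $\mathbb Ee^{c\varphi^2}<\infty$ for some $c>0$. These facts can be found in [7].

Since a median $a$ of $\varphi$ lies within one standard deviation of the mean, we also have
$$\mathbb E(\varphi-a)^2\le2\,\mathbb E|\nabla\varphi|^2 .\tag{1.2}$$

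## 2 Generalized Bayes estimators

**Definition 2.1.** A *prior* is a $\sigma$-finite measure $\Pi$ on $\Omega$ such that
$$m:=\int\mathbb P_u\,\Pi(du)=F\cdot\mathbb P,\qquad 0<F<\infty\quad\text{a.s.}$$
We call $F$ its *marginal*.

The measure $\Pi$ need not be carried by $H$, so each $\mathbb P_u$ in the mixture may be singular with respect to $\mathbb P$. Finite priors are randomized shifts in the sense of Shamov [21], and relation (2.1) below is the property by which he defines Gaussian multiplicative chaos.

The joint measure disintegrates as
$$M(du,dx):=\Pi(du)\mathbb P_u(dx)=m(dx)\rho_x(du),$$
where the posterior $\rho_x$ is a probability kernel. The *generalized Bayes estimator* is the coordinatewise mean of $\rho_x$. We write
$$A\varphi(u)=\mathbb E_u\varphi,\qquad Bf(x)=\int f\,d\rho_x .$$
A $\mathbb P$-null set is $\mathbb P_u$-null for $\Pi$-almost every $u$. Hence, for any given $\varphi\in\mathcal S$, inequalities (1.1) and (1.2) hold under $\mathbb P_u$ for $\Pi$-almost every $u$.

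**Lemma 2.2.** *Let $\Pi$ be a prior and let $f\ge0$ be bounded, with $\int f\,d\Pi>0$. For every finitely supported $h$,*
$$(F\,Bf)(x+h)=F(x)\int f(u)e^{\langle h,u\rangle}\rho_x(du)\quad\text{a.s.}\tag{2.1}$$
*The functions $F$ and $Bf$ have smooth positive versions on almost every $k$-fiber. The generalized Bayes estimator is $\xi=\nabla\log F$, and*
$$\partial_iBf=\operatorname{Cov}_{\rho_x}(f,u_i),\qquad \partial_i\xi_j=\operatorname{Cov}_{\rho_x}(u_i,u_j).$$

*Proof.* For $\Phi\ge0$, two applications of the Cameron–Martin formula give
$$\mathbb E\big[\Phi(x)(F\,Bf)(x+h)\big]=\int f(u)\,\mathbb E_u\big[\Phi(x-h)\Lambda_h(x)\big]\Pi(du)=\int f(u)e^{\langle h,u\rangle}\mathbb E_u\Phi\;\Pi(du),$$
which is (2.1).

By Fubini's theorem, on almost every $k$-fiber $F\,Bf$ agrees a.e. with an everywhere finite Laplace transform. Such a transform is either positive or identically zero. Thus $\{Bf>0\}$ is a tail event up to null sets. It has positive probability, hence probability one. The remaining formulas follow by differentiating (2.1). $\square$

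Let $\Pi$ be a finite prior on $H$ with marginal $G$, and let $\eta=\nabla\log G$. The bias–variance decomposition under the posterior shows that, for any estimator $\zeta$,
$$\int R_q(u,\zeta)\Pi(du)=\int R_q(u,\eta)\Pi(du)+\mathbb E\big[|\zeta-\eta|_q^2G\big].\tag{2.2}$$

**Theorem 2.3.** Complete class. *Let $q$ be a weight and let $\xi$ be $q$-admissible, with $\mathbb E|\xi|^2<\infty$. Then $\xi$ is the generalized Bayes estimator of a prior, which is unique up to a constant factor. For $q=1$ the integrability assumption can be dropped.*

*Proof.* A $1$-admissible estimator has finite risk at some $u_0\in H$, since otherwise $0$ dominates it. Replacing it with $\xi(x+u_0)-u_0$ reduces the last assertion to the first.

By Lemma 6.1 there are marginals $G_n\ge1$ of finitely supported priors on $H$ such that
$$\mathbb E\big[|\nabla\log G_n-\xi|_q^2\,G_n\big]\le n^{-4}.\tag{2.3}$$

*Step 1: the marginal.* By (2.3), $\partial_i\log G_n\to\xi_i$ in $L^2(\mathbb P)$ for each $i$. By the Poincaré inequality, the variables $\mathbb E[\log G_n|\mathcal F_k]$, once centered, converge in $\mathbb D^{1,2}$ to some $f_k$ with $\nabla f_k=\mathbb E[\xi_{\le k}|\mathcal F_k]$. These gradients tend to $\xi$ in $L^2(\mathbb P;H)$. Hence $f_k$ converges in $\mathbb D^{1,2}$ to a limit, denoted by $\log F$, and $\nabla\log F=\xi$.

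*Step 2: the posterior.* Fix $k$. The bounds (2.3) are summable, so the Poincaré inequality for $\gamma_k$ gives, on almost every $k$-fiber, constants $c_n$ such that $\log G_n-c_n\to\log F$ almost everywhere. The functions $\log G_n-c_n$ are convex on the fiber, so they converge locally uniformly.

By the continuity theorem for Laplace transforms, $F$ agrees a.e. on the fiber with the Laplace transform of a measure on $\mathbb R^k$. Tilting this measure gives probability measures $\rho_x^k$ such that, for each $h\in\mathbb R^k$,
$$\int e^{\langle h,u\rangle}\rho_x^k(du)=\frac{F(x+h)}{F(x)}\quad\text{a.s.}$$
Taking $h$ rational shows that they are measurable in $x$ and almost surely consistent in $k$. They therefore define a probability kernel $\rho_x$ on $\Omega$. Comparing Laplace transforms, we find for finitely supported $h$ that
$$F(x+h)\rho_{x+h}(du)=F(x)e^{\langle h,u\rangle}\rho_x(du)\quad\text{a.s.}\tag{2.4}$$

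*Step 3: the prior.* Let $M=F(x)\mathbb P(dx)\rho_x(du)$, and use the coordinates $u$ and $z=x-u$. We must show that $M=\Pi(du)\mathbb P(dz)$ with $\Pi$ $\sigma$-finite.

By (2.4) and the Cameron–Martin formula, for $\Phi\ge0$,
$$\int\Phi(u,z-h)\,dM=\int\Phi(u,z)\Lambda_{-h}(z)\,dM .$$
Apply this to the product of $\Phi$ and the standard Gaussian density of $z_{\le k}$, and integrate over $h\in\mathbb R^k$. We obtain
$$\int\Gamma_k\Phi\,dM=\int\Phi\,dM,\tag{2.5}$$
where $\Gamma_k$ integrates out $z_{\le k}$ against $\gamma_k$.

Since $M$ may be infinite, we localize it. Let $\psi=c/(1+F(x))$, with $c$ chosen so that $M'=\psi^2M$ is a probability measure. Then
$$\int|\nabla\psi|^2dM\le c^2\,\mathbb E|\xi|^2 .$$
By (2.5), the law of $z_{\le k}$ given $(u,z_{>k})$ under $M'$ has density $\psi^2/\Gamma_k\psi^2$ with respect to $\gamma_k$. By the logarithmic Sobolev inequality on fibers, its mean relative entropy is
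$$\int\psi^2\log\frac{\psi^2}{\Gamma_k\psi^2}\,dM\le2c^2\,\mathbb E|\xi|^2 .$$

Let $\Pi'$ be the law of $u$ under $M'$. The last bound also controls the relative entropy of the law of $(u,z_{\le k})$ with respect to $\Pi'\otimes\gamma_k$. It is uniform in $k$, so the corresponding densities form a uniformly integrable martingale, and $M'\ll\Pi'\otimes\mathbb P$.

Consequently $M$ has a finite density $p(u,z)$ with respect to $\Pi'\otimes\mathbb P$. By (2.5), $p=\Gamma_kp$ for all $k$. The zero–one law then shows that $p$ depends on $u$ only, and we take $\Pi=p\,\Pi'$.

Finally, $\xi$ determines $F$ up to a factor, $F$ determines $\rho_x$ by (2.1), and $\Pi$ is the first marginal of $M$. This proves uniqueness. $\square$

For general weights the integrability assumption is needed. The constant estimator $(1,1,\dots)$ is admissible for rapidly decreasing weights [18], and it is not generalized Bayes.

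## 3 Admissibility and recurrence

For a prior with marginal $F$, let
$$\mathcal E_q(\varphi)=\int|\nabla\varphi|_q^2\,dm,\qquad \mathcal E=\mathcal E_1 .$$

**Definition 3.1.** The form $\mathcal E_q$ is *recurrent* if there are $\varphi_n\in\mathcal S\cap L^2(m)$, with values in $[0,1]$, such that $\varphi_n\to1$ in $\mathbb P$-probability and $\mathcal E_q(\varphi_n)\to0$.

This is the usual criterion for Dirichlet forms, see Theorem 1.6.3 of [12]. In finite rank, $\mathcal E$ is the form of Brown's diffusion.

We will use the following Lipschitz condition at unit scale: for some $L<\infty$ and every $h\in H$ with $|h|\le1$,
$$|\xi(x+h)-\xi(x)|\le L\quad\text{a.s.}\tag{L}$$
In $\mathbb R^d$ it holds whenever $\xi(x)-x$ is bounded. In infinite rank, the latter condition is satisfied by no $H$-valued estimator.

**Theorem 3.2.** Recurrence criterion. *Let $\mathbb E|\xi|^2<\infty$.*

*(i) If $\xi$ is $q$-admissible, then it is generalized Bayes and $\mathcal E_q$ is recurrent.*

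*(ii) If $\xi$ is generalized Bayes, satisfies* (L)*, and $\mathcal E$ is recurrent, then $\xi$ is $q$-admissible for every weight $q$.*

*In particular, under* (L)*, $\xi$ is admissible for the Cameron–Martin loss if and only if it is generalized Bayes and $\mathcal E$ is recurrent.*

For (ii) we follow the method of Blyth [5], which requires turning a test function $\varphi$ of the observation into a finite prior. We first smooth $\varphi$ with the operator $BA$, which is conjugate to the Markov chain used by Eaton [11]. We then take the cube of a median.

In the next three statements, $\xi=\nabla\log F$ is the generalized Bayes estimator of $\Pi$, it satisfies (L), and $N:=|\xi|\in L^2(\mathbb P)$.

**Lemma 3.3.** *Let $K=4e^{2L}$. For $f$ as in Lemma 2.2, almost surely,*
$$|\nabla Bf|^2\le K\operatorname{Var}_{\rho_x}f,\qquad |\nabla Bf|^2\le2K\,Bf\,\operatorname{Ent}_{\rho_x}f .\tag{3.1}$$
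*Moreover $N\in\mathcal S$ and $|\nabla N|\le K$.*

*Proof.* For almost every $x$, the function
$$\ell(h)=\log\int e^{\langle h,u-\xi(x)\rangle}\rho_x(du)$$
is smooth on $\mathbb R^k$, and its gradient equals $(\xi(x+h)-\xi(x))_{\le k}$ for almost every $h$. By (L) and Fubini's theorem, this gradient has norm at most $L(1+|h|)$. Hence $\ell(h)\le2L|h|^2$ for $|h|\ge1$.

If $|h|=1$, the variable $Y=\langle h,u-\xi(x)\rangle$ is centered under $\rho_x$. So for $|s|\le1$,
$$\int e^{sY}d\rho_x\le1+s^2\int e^{|Y|}d\rho_x\le1+2e^{2L}s^2 .$$
Thus $\ell(h)\le K|h|^2/2$ for all $h$, and the covariance matrices of $\rho_x$ have norm at most $K$. With Lemma 2.2 and the Cauchy–Schwarz inequality, this gives the first bound in (3.1).

As in Bobkov and Götze [6], the variational formula for the entropy gives
$$\langle h,\nabla Bf\rangle=\int f\,\langle h,u-\xi(x)\rangle\,d\rho_x\le\operatorname{Ent}_{\rho_x}f+\frac K2|h|^2Bf .$$
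Optimizing over finitely supported $h$ gives the second bound.

Finally, the covariance bound shows that each $|\xi_{\le n}|$ has a $K$-Lipschitz version on almost every $k$-fiber. The same holds for the increasing limit $N$. $\square$

**Proposition 3.4.** Energy comparison. *Let $\varphi\in\mathcal S$ be nonzero, with $0\le\varphi\le1$, $\mathcal E(\varphi)<\infty$ and $(1+N)\varphi\in L^2(m)$. There is $f:\Omega\to[0,1]$ such that the prior $f\Pi$, with marginal $G=F\,Bf$, satisfies $\mathbb E[(1+N)^2G]<\infty$ and*
$$\mathbb E\big[|\nabla\log G-\xi|^2G\big]+\int(Bf-\varphi^3)^2\,dm\le C\,\mathcal E(\varphi),$$
*where $C$ depends only on $L$.*

*Proof.* *Step 1: smoothing.* Let $v=BA\varphi$, so that $0<v\le1$ a.s. The Poincaré inequality under $\mathbb P_u$ gives
$$\int\Big(\operatorname{Var}_{\rho_x}(A\varphi)+(v-\varphi)^2\Big)dm=\int\big(A\varphi(u)-\varphi(x)\big)^2dM\le\mathcal E(\varphi).$$
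By (3.1), therefore,
$$\mathcal E(v)\le K\,\mathcal E(\varphi),\qquad\int(v-\varphi)^2dm\le\mathcal E(\varphi).\tag{3.2}$$
Since $A\varphi\le1$, we have $\operatorname{Ent}_{\rho_x}(A\varphi)\le v\log(1/v)$. The second bound in (3.1) then shows that
$$w:=\sqrt{\log(e/v)}\quad\text{satisfies}\quad|\nabla w|^2\le K/2.\tag{3.3}$$

*Step 2: the prior.* Let $a(u)$ be the smallest median of $v$ under $\mathbb P_u$, and put $f=a^3$. For $\Pi$-almost every $u$ we have $0<a\le1$ and, by (1.2),
$$\mathbb E_u(v-a)^2\le2\,\mathbb E_u|\nabla v|^2 .\tag{3.4}$$
Let $\Psi=a^3\log(a^3/v^3)-a^3+v^3$. We claim that
$$\mathbb E_u\Psi\le24(2+K)\,\mathbb E_u(v-a)^2 .\tag{3.5}$$

As a function of $v$, $\Psi$ and its derivative vanish at $v=a$. Its second derivative $6v+3a^3/v^2$ is at most $18$ on $[a/2,1]$. Hence $\Psi\le9(v-a)^2$ outside the set $S=\{v<a/2\}$.

We have $S=\{w>s\}$, where $s^2=\log(2e/a)$. Since $\mathbb P_u(S)\le1/2$, zero is a median of $(w-s)_+$. By (1.2) and (3.3),
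$$\mathbb E_u(w-s)_+^2\le K\,\mathbb P_u(S).$$
On $S$ we have $\Psi\le3a^3w^2\le6a^3\big(s^2+(w-s)^2\big)$. As $as^2\le2$, it follows that
$$\mathbb E_u[\Psi1_S]\le6(2+K)\,a^2\,\mathbb P_u(S)\le24(2+K)\,\mathbb E_u[(v-a)^21_S].$$
This proves (3.5).

Now recall that
$$\operatorname{Ent}_\rho f=\inf_{r>0}\int\big(f\log(f/r)-f+r\big)\,d\rho .$$
Take $\rho=\rho_x$ and $r=v(x)^3$. By (3.1), (3.5), (3.4) and (3.2),
$$\mathbb E\big[|\nabla\log G-\xi|^2G\big]=\int\frac{|\nabla Bf|^2}{Bf}\,dm\le2K\int\Psi\,dM\le96K^2(2+K)\,\mathcal E(\varphi).$$
By Jensen's inequality, (3.4) and (3.2), we also have
$$\|Bf-\varphi^3\|_{L^2(m)}\le3\|a(u)-\varphi(x)\|_{L^2(M)}\le3(\sqrt{2K}+1)\,\mathcal E(\varphi)^{1/2}.$$

*Step 3: integrability.* By Lemma 3.3, the variance of $N$ under $\mathbb P_u$ is at most $K^2$. For $0\le\psi\le1$ this gives $A\psi\;\mathbb E_uN\le\mathbb E_u[\psi N]+K(\mathbb E_u\psi^2)^{1/2}$, and then
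$$(A\psi)^2\,\mathbb E_uN^2\le2\,\mathbb E_u[\psi^2N^2]+3K^2\,\mathbb E_u\psi^2 .$$
So if $(1+N)\psi\in L^2(m)$, then $(1+N(x))A\psi(u)\in L^2(M)$, and by Jensen's inequality $(1+N)BA\psi\in L^2(m)$.

Apply this first to $\varphi$ and then to $v$. Markov's inequality gives $f\le a^2\le4(Av)^2$, whence
$$\mathbb E[(1+N)^2G]=\int(1+N(x))^2f(u)\,dM<\infty.\qquad\square$$

Risks are compared only on $H$, whereas $f\Pi$ need not charge $H$. The next lemma deals with this point.

**Lemma 3.5.** *Let $G$ be as in Proposition 3.4, and suppose that $R_q(\cdot,\xi')\le R_q(\cdot,\xi)$ on $H$. Then*
$$\mathbb E\big[|\xi'-\xi|_q^2G\big]\le4\|q\|_\infty\,\mathbb E\big[|\nabla\log G-\xi|^2G\big].$$

*Proof.* Let $\eta=\nabla\log G$, so that $\mathbb E[|\eta|^2G]<\infty$. Project the finite measure $f\Pi$ on $\mathbb R^k\times\{0\}\subset H$. The resulting prior has marginal $G_k=\mathbb E[G|\mathcal F_k]$. Its Bayes estimator $\eta^k$ is the conditional expectation of $\eta_{\le k}$ given $\mathcal F_k$ under $G\cdot\mathbb P$. Its Bayes risk is finite, being at most that of $x_{\le k}$.

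By (2.2), $\mathbb E[|\xi'-\eta^k|_q^2G_k]\le\mathbb E[|\xi-\eta^k|_q^2G_k]$. Therefore
$$\mathbb E\big[|\xi'-\xi|_q^2G_k\big]\le4\|q\|_\infty\,\mathbb E\big|\xi\sqrt{G_k}-\eta^k\sqrt{G_k}\big|^2 .\tag{3.6}$$

By martingale convergence, $\eta^k\sqrt{G_k}\to\eta\sqrt G$ in probability. Since $\mathbb E[|\eta^k|^2G_k]\le\mathbb E[|\eta|^2G]$, the convergence holds in $L^2(\mathbb P;H)$.

Next, $G\log^+G$ is integrable by (1.1), and $e^{cN^2}$ is integrable for some $c>0$ by Lemma 3.3. The inequalities of Young and Jensen give
$$cN^2G_k\le e^{cN^2}+\mathbb E[G\log^+G\,|\,\mathcal F_k].$$
Thus $(N^2G_k)$ is uniformly integrable, and $\xi\sqrt{G_k}\to\xi\sqrt G$ in $L^2(\mathbb P;H)$. We conclude by applying Fatou's lemma to (3.6). $\square$

*Proof of Theorem 3.2.* (i) By Theorem 2.3, $\xi=\nabla\log F$. With $G_n$ as in (2.3), let
$$\varphi_n=\min\big(1,n\sqrt{G_n/F}\big).$$
Then $\varphi_n\in\mathcal S\cap L^2(m)$, and $\varphi_n\to1$ because $G_n\ge1$. By (2.3), $\mathcal E_q(\varphi_n)\le n^{-2}/4$.

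(ii) Let $(\varphi_n)$ be as in Definition 3.1. The function $\min(1,r/N)$ has gradient of norm at most $K/r$. Multiplying $\varphi_n$ by it, with $r=r_n\to\infty$ fast enough, we may assume that $(1+N)\varphi_n\in L^2(m)$.

Proposition 3.4 then provides marginals $G^{(n)}$ such that $G^{(n)}\to F$ in probability and
$$\mathbb E\big[|\nabla\log G^{(n)}-\xi|^2G^{(n)}\big]\to0 .$$
If $R_q(\cdot,\xi')\le R_q(\cdot,\xi)$ on $H$, then Lemma 3.5 and Fatou's lemma give $\mathbb E[|\xi'-\xi|_q^2F]=0$. Hence $\xi'=\xi$ a.s. $\square$

**Remark 3.6.** (a) Let $\Pi$ give independent symmetric signs to the numbers $a_k=k^{-1/3}$. By Kakutani's theorem, $\Pi$ is a prior because $\sum a_k^4<\infty$. Its Bayes estimator is $\xi_k=a_k\tanh(a_kx_k)$. Theorem 3.2 applies with $\varphi_n=1$, so $\xi$ is admissible for every weight. Yet $\Pi(H)=0$, and by uniqueness $\xi$ is not generalized Bayes for any measure on the parameter space.

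(b) Suppose that the estimator of $\Pi$ is square integrable and satisfies (L). Let $g$ be any Borel function with $\log g$ bounded. By (3.1), the estimators of $\Pi$ and $g\Pi$ differ by a bounded $H$-valued term, and their marginals are comparable. Hence one is $1$-admissible if and only if the other is.

(c) Linear estimators given by a Hilbert–Schmidt operator satisfy (L). For them, the conditions of the theorem reduce to those found by Mandelbaum [17]: the operator is self-adjoint, with eigenvalues in $[0,1]$ of which at most two equal $1$.

We now show that the Cameron–Martin norm cannot be weakened in the equivalence. The improvement used below is a second order effect, akin to those found by Berger [2] for a single coordinate of a location vector.

**Proposition 3.7.** *Assume that the rank is infinite, and consider the generalized Bayes estimators satisfying* (L) *and $\mathbb E|\xi|^2<\infty$. On this class, $q$-admissibility is equivalent to the recurrence of $\mathcal E_q$ if and only if $\inf_kq_k>0$.*

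*Proof.* If $\inf q_k>0$, then $\mathcal E_q$ and $\mathcal E$ are comparable and Theorem 3.2 applies.

Otherwise, choose distinct indices $k(n,j)$, $n\ge1$, $1\le j\le5$, with $q_{k(n,j)}\le2^{-n^2}$. The vectors $a_j=\sum_n2^{-n/2}e_{k(n,j)}$ are orthonormal. Let $y_j=\langle a_j,x\rangle$ and $\xi=\sum_jy_ja_j$. This is the generalized Bayes estimator of Lebesgue measure on the span $V$ of the $a_j$, and it belongs to the class. We show that $\mathcal E_q$ is recurrent but that $\xi$ is not $q$-admissible.

Under $m$, the vector $y$ is distributed according to Lebesgue measure, and the component of $x$ orthogonal to $V$ is an independent Gaussian. The projection of $2^{n/2}e_{k(n,j)}$ on $V$ is $a_j$. So the image of $m$ under $Y_n=(2^{n/2}x_{k(n,j)})_{j\le5}$ is also Lebesgue measure.

Take $\chi\in C_c^\infty(\mathbb R^5;[0,1])$ with $\chi(0)=1$, and let $\varphi_n=\chi(2^{-n}Y_n)$. Then $\varphi_n\in L^2(m)$, $\varphi_n\to1$ in probability, and
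$$\mathcal E_q(\varphi_n)\le C\,2^{-n^2}\,2^{-n}\,2^{5n}\to0 .$$

For inadmissibility, put $b_j=\sqrt2\,e_{k(1,j)}$ and $q_j'=q_{k(1,j)}$. The ten vectors $a_j$, $b_j-a_j$ are orthonormal. Let $z_j=\langle b_j-a_j,x\rangle$. Under $\mathbb P_u$, the vectors $y$ and $z$ are independent Gaussians with identity covariance, whose means we call $\alpha$ and $\beta$. Define
$$g(y)=\frac1{1+|y|^2},\qquad U_j=z_j\,g(y)+\partial_jg(y),\qquad\xi'=\xi+\varepsilon\sum_jU_j\,\frac{b_j}{q_j'}.$$
On $\mathbb R^5$ we have $\Delta g\le-2g^2$ and $|\nabla g|\le g\le1$.

Set $I=\mathbb E_u[2g^2+|\beta|^2g]>0$. Since $\langle b_j,\xi-u\rangle=y_j-\alpha_j-\beta_j$, Gaussian integration by parts gives
$$\sum_j\mathbb E_u\big[U_j\langle b_j,\xi-u\rangle\big]=\mathbb E_u\big[\Delta g-|\beta|^2g\big]\le-I .$$
Also $\sum_j\mathbb E_uU_j^2\le2\,\mathbb E_u[(6+|\beta|^2)g^2]\le6I$. Hence
$$R_q(u,\xi')-R_q(u,\xi)\le\Big(-2\varepsilon+\frac{12\varepsilon^2}{\min_jq_j'}\Big)I .$$
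This is negative for all $u\in H$ when $0<\varepsilon<\min_jq_j'/6$. $\square$

## 4 Admissible superefficient estimators

In this section $q_k=\lambda_k^2$, $Q=\operatorname{diag}(q_k)$ and $D(\tau)=\prod_k(1+\tau q_k)$. The observed path has constant risk $\operatorname{tr}Q$. This is the minimax risk [19], as is seen by taking Gaussian priors of large variance on finitely many coordinates.

Stein's condition is linear in $\sqrt F$, whereas the requirement that $F$ be a marginal is linear in $F$. The two are reconciled by the identity
$$\sqrt{\Lambda_b\Lambda_{b'}}=e^{-|b-b'|^2/8}\,\Lambda_{(b+b')/2},\qquad b,b'\in H.\tag{4.1}$$

Let $\nu$ be any probability measure on $H$, describing the shrinkage targets. Since $Q$ has finite trace, the Gaussian laws $\mathcal N(a,2\tau Q)$ are carried by $H$. Consider the measure
$$\kappa(d\tau,da,db)=d\tau\;\nu(da)\;\mathcal N(a,2\tau Q)(db)\quad\text{on }(0,\infty)\times H\times H,$$
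whose last marginal is the Newtonian potential of $\nu$. Put
$$W=\int\sqrt{\Lambda_b}\,d\kappa,\qquad W_0=\int\sqrt{\Lambda_a}\,\nu(da),\qquad \xi^\nu=\frac1W\int b\,\sqrt{\Lambda_b}\,d\kappa .$$

**Theorem 4.1.** Proper Bayes minimax estimator. *Assume that the rank is at least five. Then $W^2$ is the marginal of a finite prior on $H$, whose Bayes estimator is $\xi^\nu$. For every $u\in H$,*
$$R_q(u,\xi^\nu)=\operatorname{tr}Q-4\,\mathbb E_u\Big[\frac{W_0}W\Big]<\operatorname{tr}Q .\tag{4.2}$$
*Thus $\xi^\nu$ is minimax and admissible for the $L^2([0,T],\mu)$ loss.*

The estimator $\xi^\nu$ is an exponentially weighted aggregate at temperature $4$, and (4.5) below is the risk identity of Leung and Barron [16], see also [10]. Minimax shrinkage towards several targets goes back to George [13]. Proper Bayes versions, for finitely many targets in $\mathbb R^d$ and with priors of a different form, were recently found in [4].

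*Proof.* A Gaussian integration gives, for $c>0$ and $a,u\in H$,
$$\int e^{-c|b-u|^2}\mathcal N(a,2\tau Q)(db)\le D(4c\tau)^{-1/2}.\tag{4.3}$$
Let $\Pi$ be the image of $e^{-|b-b'|^2/8}\,\kappa\otimes\kappa$ under the midpoint $(b+b')/2$. By (4.1) its marginal is $W^2$. By (4.3) its mass is at most
$$\int_0^\infty\!\!\int_0^\infty D\Big(\frac{\tau+\tau'}2\Big)^{-1/2}d\tau\,d\tau'=4\int_0^\infty rD(r)^{-1/2}\,dr .$$
This is finite because $D(r)\ge\max(1,q_1\cdots q_5\,r^5)$.

Denote by $\widetilde{\mathbb E}$ the expectation under the probability measure $W^{-1}\sqrt{\Lambda_b(x)}\,d\kappa$. The posterior of $\Pi$ is the law of the midpoint of two independent copies of $b$ drawn from this measure. So the Bayes estimator is $\xi=\widetilde{\mathbb E}b=\xi^\nu$.

Fix $u\in H$, and write $\sqrt{\Lambda_b}=\sqrt{\Lambda_u}\,e^Y$, where
$$Y=\tfrac12\langle b-u,x-u\rangle-\tfrac14|b-u|^2,\qquad Z:=\int e^Yd\kappa .$$
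Restrict $\kappa$ to a set of finite positive measure on which $b$ is bounded, and apply Jensen's inequality. This bounds $\log Z$ below by a Gaussian variable, so $1/Z\in L^6(\mathbb P_u)$.

Since $\|e^Y\|_{L^{3/2}(\mathbb P_u)}=e^{-|b-u|^2/16}$, Hölder's inequality gives
$$\mathbb E_u\widetilde{\mathbb E}|\Phi(b,x)|\le\|1/Z\|_{L^6(\mathbb P_u)}\int\|\Phi(b,\cdot)\|_{L^6(\mathbb P_u)}\,e^{-|b-u|^2/16}\,d\kappa .\tag{4.4}$$
By (4.3), this is finite whenever the norm of $\Phi(b,\cdot)$ grows polynomially in $|b|$. This justifies the integrations below.

On almost every fiber, $\partial_k\xi_k=\frac12\widetilde{\mathbb E}(b_k-\xi_k)^2$. Integration by parts in $x_k$ therefore yields
$$\mathbb E_u(\xi_k-u_k)^2=\mathbb E_u\big[(\xi_k-x_k)^2+2\partial_k\xi_k\big]-1=\mathbb E_u\widetilde{\mathbb E}(b_k-x_k)^2-1 .\tag{4.5}$$

Let $c_k=1/(1+\tau q_k)$. Integrating out $b$, we get $W=\iint w_{\tau,a}\,d\tau\,\nu(da)$, where
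$$w_{\tau,a}=\sqrt{\Lambda_a}\;D(\tau)^{-1/2}\exp\Big(\frac14\sum_k(1-c_k)(x_k-a_k)^2\Big).$$
Under $\widetilde{\mathbb E}$ and given $(\tau,a)$, the variable $b_k$ is Gaussian with mean $x_k-c_k(x_k-a_k)$ and variance $2(1-c_k)$. Hence
$$\sum_kq_k\,\widetilde{\mathbb E}\big[(b_k-x_k)^2-2\,\big|\,\tau,a\big]=\sum_kq_k\big(c_k^2(x_k-a_k)^2-2c_k\big)=4\,\partial_\tau\log w_{\tau,a}.$$
Together with (4.5), this gives
$$R_q(u,\xi)-\operatorname{tr}Q=4\,\mathbb E_u\Big[\frac1W\iint\partial_\tau w_{\tau,a}\,d\tau\,\nu(da)\Big],$$
with absolute convergence by (4.4).

For almost every $(x,a)$, both $w_{\tau,a}$ and its derivative are integrable in $\tau$. So $w_{\tau,a}\to0$ as $\tau\to\infty$, and the integral over $\tau$ equals $-\sqrt{\Lambda_a}$. This proves (4.2).

The Bayes risk of $\Pi$ is then finite, and admissibility follows from (2.2). $\square$

The observed path has infinite risk in the Cameron–Martin norm when the rank is infinite, and so do its cylindrical corrections in [19]. The estimator $\xi^\nu$, by contrast, competes in this norm with each of its targets.

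**Proposition 4.2.** Oracle inequality. *Assume that the rank is infinite. For every $\varepsilon>0$ there is $C$, depending only on $\varepsilon$ and $Q/\operatorname{tr}Q$, such that for all $\nu$ and all $u\in H$,*
$$\mathbb E_u|\xi^\nu-u|^2\le(1+\varepsilon)\inf_{a\in H}\Big(|a-u|^2+4\log\frac1{\nu(\{a\})}\Big)+C .$$

*Proof.* Multiplying $Q$ by a constant does not change $\xi^\nu$, so we assume $\operatorname{tr}Q=1$. In (4.5), write $1=\mathbb E_u(x_k-u_k)^2$ and sum over $k$. By (4.4) and dominated convergence,
$$\mathbb E_u|\xi^\nu-u|^2=-4\,\mathbb E_u\widetilde{\mathbb E}Y .$$

Let $p=2/\varepsilon$ and $Z_p=\int(1+\tau)^pe^Yd\kappa$. Since $\int(1+\tau)^{-2}d\kappa=1$, Jensen's inequality gives
$$\widetilde{\mathbb E}\big[-Y-2\log(1+\tau)\big]\le-\log Z,\qquad p\,\widetilde{\mathbb E}\log(1+\tau)\le\log Z_p-\log Z .$$
By (4.3),
$$\mathbb E_uZ_p\le C_p:=\int_0^\infty(1+\tau)^pD(\tau/2)^{-1/2}\,d\tau,$$
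and $C_p$ is finite because $D$ grows faster than any polynomial. Thus
$$\mathbb E_u|\xi^\nu-u|^2\le-4(1+\varepsilon)\,\mathbb E_u\log Z+4\varepsilon\log C_p .$$

Finally, restrict $\kappa$ to $\tau\le1$ and to an atom $a$ of $\nu$. Jensen's inequality gives
$$-4\,\mathbb E_u\log Z\le4\log\frac1{\nu(\{a\})}+|a-u|^2+1.\qquad\square$$

## 5 Application to Brownian motion

Let the noise be a Brownian motion with variance $\sigma^2$, and let $\mu(dt)=dt$. Then
$$\lambda_k=\frac{\sigma T}{\pi(k-1/2)},\qquad|u|^2=\frac1{\sigma^2}\int_0^T\dot u_t^2\,dt,\qquad\operatorname{tr}Q=\frac{\sigma^2T^2}2,\qquad D(\tau)=\cosh(\sigma T\sqrt\tau).$$

### A single target

Take $\nu=\delta_0$. Given the observed path $X$, let $g^\tau$ be the smoothing spline which attains
$$J_\tau=\min_{g\in H}\Big(\tau\int_0^T(g_t-X_t)^2\,dt+\frac1{\sigma^2}\int_0^T\dot g_t^2\,dt\Big).$$
Its coordinates are $(1-c_k)x_k$, and $J_\tau=\sum_k(1-c_k)x_k^2$. The admissible minimax estimator of Theorem 4.1 is therefore
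$$\xi_t=\frac{\displaystyle\int_0^\infty g_t^\tau\;e^{J_\tau/4}\,\cosh(\sigma T\sqrt\tau)^{-1/2}\,d\tau}{\displaystyle\int_0^\infty e^{J_\tau/4}\,\cosh(\sigma T\sqrt\tau)^{-1/2}\,d\tau},\qquad t\in[0,T].$$

Since $\cosh y\ge e^y/2$, we have
$$\mathbb EW=\int_0^\infty D(\tau/2)^{-1/2}\,d\tau\le\frac{16\sqrt2}{\sigma^2T^2}.$$
By (4.2) and Jensen's inequality, the relative gain over $X$ at $u=0$ is at least
$$\frac4{\operatorname{tr}Q\cdot\mathbb EW}\ge\frac1{2\sqrt2}>35\%.$$
The gain of $11.38\%$ reported in [19] for large $\sigma$ is that of their estimator at the same point.

### Adaptation to smoothness

For positive integers $\beta$ and $R$, consider the drifts whose derivative lies in the ball of radius $R$ of the Sobolev space $W^{\beta,2}(0,T)$. By [9], this set has an $r$-net, for the $L^2$ norm of the derivative, whose log-cardinality is $O(r^{-1/\beta})$.

Take $r=\sigma^{2\beta/(2\beta+1)}$, and let $\nu$ be the mixture, with weights $2^{-\beta-R}$, of the uniform laws on these nets. The ratio $Q/\operatorname{tr}Q$ does not depend on $\sigma$, so Proposition 4.2 gives, uniformly on each ball,
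$$\mathbb E_u\int_0^T(\dot\xi^\nu_t-\dot u_t)^2\,dt=O\big(\sigma^{4\beta/(2\beta+1)}\big),\qquad\sigma\to0 .$$
This is the classical minimax rate. It is attained for all $\beta$ and $R$ by one proper Bayes estimator, which also has smaller $L^2$ risk than $X$ at every drift.

## 6 Appendix

The following is a form of Stein's necessary condition for admissibility [23]. We include the proof for the present setting.

**Lemma 6.1.** *Let $\xi$ be $q$-admissible, with $R_q(0,\xi)<\infty$. For every $\varepsilon>0$ there is a finitely supported prior on $H$ whose marginal satisfies*
$$G\ge1,\qquad\mathbb E\big[|\nabla\log G-\xi|_q^2\,G\big]\le\varepsilon .$$

*Proof.* Let $\Theta=\{u\in H:R_q(u,\xi)<\infty\}$ and $r_0(u)=R_q(u,\xi)-\varepsilon1_{\{u=0\}}$. We work in the Hilbert space of estimators with $\mathbb E|\zeta|_q^2<\infty$.

Each $R_q(u,\cdot)$ is convex and, by Fatou's lemma, lower semicontinuous. It is thus weakly lower semicontinuous, and the sublevel sets of $R_q(0,\cdot)$ are weakly compact. By admissibility, no $\zeta$ satisfies $R_q(\cdot,\zeta)\le r_0$ on $\Theta$. By compactness, the same is true on some finite set $S\subset\Theta$ containing $0$.

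Consider the set of vectors $r\in\mathbb R^S$ such that $R_q(\cdot,\zeta)\le r$ on $S$ for some $\zeta$. It is nonempty, convex and stable under increase of coordinates. It is closed by the same compactness argument, and it does not contain $r_0$. Hence there is a nonzero measure $\Pi\ge0$ on $S$ such that $\int r_0\,d\Pi<\int r\,d\Pi$ for all $r$ in this set.

Let $G$ be the marginal of $\Pi$. The Bayes estimator $\eta=\nabla\log G$ is bounded, so we may take $r=R_q(\cdot,\eta)$. By (2.2),
$$\mathbb E\big[|\xi-\eta|_q^2G\big]<\varepsilon\,\Pi(\{0\}).$$
In particular $\Pi(\{0\})>0$, and it remains to divide $\Pi$ by this number. $\square$
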